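\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{The $\mathcal{A}_7$-symmetric double EPW-sextics without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a computer-free proof of the theorem of Billi and Wawak that their two
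$\cA_7$-invariant double EPW-sextics are smooth, have polarized automorphism
group $\mathbb{Z}/2\mathbb{Z}\times\cA_7$, and are not isomorphic as polarized
manifolds.
\end{abstract}
\maketitle

\section*{Introduction}

We prove by hand the main theorem of \cite{BW}, which exhibits two double
EPW-sextics with a symplectic action of the alternating group $\cA_7$.

Let $V$ be a faithful irreducible $6$-dimensional representation of the triple
cover $3.\cA_7$. The action on $\bw3V$ factors through $\cA_7$, and $\bw3V$ is
the sum of two irreducible Lagrangian subrepresentations $A_1$ and $A_2$. We
write $\bA$ for either of them.

\begin{thm}[Billi--Wawak]\label{main}
The double EPW-sextic $(\widetilde Y_\bA,H)$ is a smooth polarized
hyper-K\"ahler fourfold, and
\[
\Aut_H(\widetilde Y_\bA)\cong\mathbb{Z}/2\mathbb{Z}\times\cA_7,
\]
the factor $\cA_7$ being the subgroup of symplectic automorphisms. The polarized
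manifolds obtained from $A_1$ and from $A_2$ are not isomorphic.
\end{thm}

The proof in \cite{BW} is modelled on the work of Debarre and Mongardi \cite{DM}
on $\mathrm{PSL}_2(\mathbb{F}_{11})$. It finds the Lagrangians with {\tt GAP}.
Smoothness comes from {\tt Macaulay2} computations over $\mathbb{F}_{127}$, of a
singular locus and of an ideal of $8\times8$ minors, which are then lifted to
characteristic zero. The automorphism group comes from the computer-assisted
classification of H\"ohn and Mason \cite{HM}. These examples are studied further
in \cite{BMW,DKPW}. We know of no earlier proof that avoids machine computation.

We need neither matrices for $V$ nor an equation of the sextic. The Pl\"ucker
quadrics restrict to a space of quadrics on $\bA$ that depends only on the
abstract $\cA_7$-module $\bA$, so they can be studied in a model built from the
permutations of seven letters. In that model some of them are products of linear
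forms, and the congruence $4^3\equiv1\pmod7$ shows that they have no common zero.
The same quadrics determine the automorphism group, without any classification.
The only other obstruction to smoothness is the finite set $Y_\bA[3]$. Miyaoka's
bound for nodal surfaces allows it at most $96$ points, which leaves only two
subgroups of $\cA_7$ to examine.

Section~\ref{prelim} states the results that we quote and derives the bound $96$.
Section~\ref{smooth} proves smoothness. Section~\ref{autos} determines the
automorphisms and distinguishes the two fourfolds.

\section{Preliminaries}\label{prelim}

\subsection{Trivectors and Pl\"ucker quadrics}\label{triv}
Let $E$ be a $6$-dimensional complex vector space with a volume form, so that the
wedge product is a symplectic form on $\bw3E$. The Lie algebra $\fsl(E)$ acts on
$\bw3E$ by derivations. Define quadrics $Q_X$ and endomorphisms
$\mu(a)\in\fsl(E)$ by
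\[
Q_X(a)=a\wedge Xa=\tr(X\mu(a)),\qquad X\in\fsl(E),\quad a\in\bw3E .
\]
The quadric $Q_X$ vanishes on a Lagrangian subspace if and only if $X$ preserves
that subspace. The $Q_X$ are the Pl\"ucker quadrics, so $\mu(a)=0$ if and only if
$a$ is decomposable. Moreover $\mu(a)^2$ is always a scalar, as one checks on the
point $e_1\wedge e_2\wedge e_3+e_4\wedge e_5\wedge e_6$ of the dense
$\GL(E)$-orbit (see \cite[Section~2]{Hi}).

\subsection{EPW-sextics and their double covers}
For a Lagrangian $A\subset\bw3V$ put
\[
Y_A[k]=\{[v]\in\PP(V)\mid\dim(A\cap F_v)\ge k\},\qquad F_v=v\wedge\bw2V,
\]
and $Y_A=Y_A[1]$. We write $A\in\Sigma$ if $A$ contains a nonzero decomposable
vector, and $A\in\Delta$ if $Y_A[3]\neq\emptyset$. The following general facts
hold for every $A\notin\Sigma$.

\begin{itemize}
\item[(E1)] The locus $Y_A$ is a sextic hypersurface, $S=Y_A[2]$ is an integral
normal surface of degree $40$, $Y_A[3]$ is finite, and $Y_A[4]$ is empty
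\cite[Theorem~B.2]{DK1}. One has $\chi(\cO_S)=\chi(\cO_S(3))=46$
\cite[Appendix~B]{DK2}.
\item[(E2)] There is an integral double cover $f\colon\widetilde S\to S$, \'etale
outside $Y_A[3]$, with $f_*\cO_{\widetilde S}\cong\cO_S\oplus\omega_S(-3)$. The
surface $\widetilde S$ has an ordinary double point over each point of $Y_A[3]$
and is smooth elsewhere \cite[Theorem~5.2(2)]{DK3}.
\item[(E3)] If also $A'\notin\Sigma$, the isomorphisms $Y_A\to Y_{A'}$ are given
by the $g\in\PGL(V)$ with $gA=A'$ \cite[Proposition~B.8]{DK1}.
\item[(E4)] If $A\notin\Delta$, the double EPW-sextic $\widetilde Y_A$ is a
smooth hyper-K\"ahler fourfold of K3$^{[2]}$-type. Its polarization $H$ defines
the double cover $\widetilde Y_A\to Y_A$, whose involution $\iota$ is
anti-symplectic \cite{OG1,OG2}. There is an exact sequence
\cite[Appendix~A]{DM}
\[
1\to\langle\iota\rangle\to\Aut_H(\widetilde Y_A)\to\Aut(Y_A)\to1 .
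\]
\end{itemize}

We also use Miyaoka's bound \cite{Mi}: a minimal surface of general type contains
at most $\frac29(3c_2-c_1^2)$ disjoint smooth rational $(-2)$-curves.

\begin{prop}\label{bound}
If $A\notin\Sigma$, then $Y_A[3]$ has at most $96$ points.
\end{prop}

\begin{proof}
Outside $Y_A[3]$, the \'etale cover $f$ trivializes $\omega_S(-3)$, so
$\omega_{\widetilde S}\cong f^*\cO_S(3)$. Hence the minimal resolution of
$\widetilde S$ is a minimal surface of general type with
$c_1^2=2\cdot9\cdot40=720$. By Serre duality its holomorphic Euler characteristic
is $\chi(\cO_S)+\chi(\cO_S(3))=92$, so $c_2=12\cdot92-720=384$. The number of
double points is therefore at most $\frac29(3\cdot384-720)=96$.
\end{proof}

\subsection{The group $\cA_7$ and its representations}
The group $3.\cA_7\subset\SL(V)$ is perfect, and its centre is generated by a
primitive cube root of unity $\xi$. The maximal subgroups of $\cA_7$ are
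isomorphic to $\cA_6$, $\mathrm{PSL}_2(\mathbb F_7)$, $\mathcal S_5$, or a group
of order $72$. Those of $\cA_6$ are isomorphic to $\cA_5$ or have order $36$ or
$24$. These facts and the upper part of Table~\ref{chars} are in \cite{Atlas}.
The lower part follows from the usual character formulas.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
$\begin{array}{|c|rrrrrrrc|}
\hline
\text{cycle type}&1&2^2&3&3^2&4\,2&5&3\,2^2&7\\
\hline
W_6&6&2&3&0&0&1&-1&-1\\
W_{10},\ W_{10}'&10&-2&1&1&0&0&1&\frac12(-1\pm\sqrt{-7})\\
W_{14}&14&2&2&-1&0&-1&2&0\\
W_{14}'&14&2&-1&2&0&-1&-1&0\\
W_{21}&21&1&-3&0&-1&1&1&0\\
V&6&2&0&0&0&1&2&-1\\
\hline
\bw3V,\ \bw3W_6&20&-4&2&2&0&0&2&-1\\
\fsl(V)&35&3&-1&-1&-1&0&3&0\\
\Sym^2W_{10},\ \Sym^2W_{10}'&55&7&1&1&-1&0&1&-1\\
\Sym^2W_6&21&5&6&0&1&1&2&0\\
\hline
\end{array}$
\medskip
\caption{Characters of $\cA_7$. The row $V$ refers to suitable lifts to
$3.\cA_7$, of the same order whenever that order is prime to $3$.}\label{chars}
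\end{table}

Thus $A_1\cong W_{10}$ and $A_2\cong W_{10}'\cong W_{10}^\vee$. Adding rows gives
\begin{equation}\label{dec}
\fsl(V)=W_{14}\oplus W_{21},\qquad
\Sym^2\bA^\vee=W_6\oplus W_{14}\oplus W_{14}'\oplus W_{21}.
\end{equation}
Both $\Sym^2W_6$ and the permutation representation on unordered pairs of letters
are isomorphic to $\C\oplus W_6\oplus W_{14}$.

We use the standard model of $W_{10}$ and $W_{10}'$. Give $\C^7$ its usual
quadratic form, put $s=e_1+\dots+e_7$, and take $W_6=s^\perp$. The Hodge star of
$\bw3W_6$ has square $-1$. Its two eigenspaces are $\SO(W_6)$-invariant, and by
Table~\ref{chars} they are $W_{10}$ and $W_{10}'$. We identify the $\cA_7$-module
$\bA$ with the appropriate eigenspace. An element $a\in\bA\subset\bw3\C^7$ then
has alternating coordinates $a_{ijk}$. It satisfies
$*(s\wedge a)=\pm\sqrt{-7}\,a$ for the Hodge star of $\C^7$, because $s$ has
length $\sqrt7$. In particular
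\begin{equation}\label{star}
a_{234}-a_{134}+a_{124}-a_{123}=\pm\sqrt{-7}\,a_{567}.
\end{equation}

\section{Smoothness of the invariant double EPW-sextics}\label{smooth}

The irreducible module $\bA$ is not isomorphic to its dual, so it has no nonzero
invariant bilinear form. It is therefore Lagrangian, both in $\bw3V$ and in
$\bw3W_6$.

Let $\Gamma\subset\PGL(V)$ be the stabilizer of $\bA$; it contains $\cA_7$. Put
$K=\Q(\sqrt{-3},\sqrt{-7})$. The only squarefree integers that are squares in $K$
are $1$, $-3$, $-7$ and $21$.

\begin{lem}\label{basic}
\leavevmode
\begin{enumerate}
\item The size of every $\cA_7$-orbit in $\PP(V)$ is divisible by $3$.
\item Every subgroup $\cA_5\subset\cA_7$ lifts to $3.\cA_7$. Under this subgroup
$V=\mathbf1\oplus\mathbf5$ and $\bA=\mathbf3\oplus\mathbf3'\oplus\mathbf4$, where
irreducible modules are named by their dimensions.
\item The representation $V$ and the subspaces $A_1,A_2$ are defined over $K$.
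\end{enumerate}
\end{lem}

\begin{proof}
(1) The product of vectors representing the $m$ points of an orbit spans an
invariant line in $\Sym^mV$. The perfect group $3.\cA_7$ acts trivially on this
line, so $\xi^m=1$.

(2) The lift exists because the Schur multiplier of $\cA_5$ has order $2$. On
elements of orders $1,2,3,5$, the two characters take the values $6,2,0,1$ and
$10,-2,1,0$. These are the characters of the stated sums.

(3) By (2), $V$ occurs exactly once in a representation induced from a linear
character of $\langle\xi\rangle\times\cA_5$. That representation and its
projector onto $V$ are defined over $\Q(\xi)\subset K$. The projectors of $\bw3V$
onto $A_1$ and $A_2$ are then defined over $K$.
\end{proof}

The next lemma is used both for smoothness and for the automorphisms.

\begin{lem}\label{key}
The map $\fsl(V)\to\Sym^2\bA^\vee$, $X\mapsto Q_X|_\bA$, is injective, so its
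image is $W_{14}\oplus W_{21}$. The group $\Gamma$ preserves each of these two
summands.
\end{lem}

\begin{proof}
Let $T_X\colon\bA\to\bA$ be the diagonal block of $X$ acting on
$\bw3V=A_1\oplus A_2$. By \eqref{dec} and Schur's lemma, $\tr T_X=0$, and the
summands $W_{14}$ and $W_{21}$ are orthogonal for both quadratic forms $\tr X^2$
and $\tr T_X^2$. Moreover, there are constants $\lambda,\lambda'$ such that
\[
\tr T_X^2=\lambda\tr X^2\ \text{ on }W_{14},\qquad
\tr T_X^2=\lambda'\tr X^2\ \text{ on }W_{21}.
\]
We claim that
\begin{equation}\label{const}
14\lambda+21\lambda'=45\qquad\text{and}\qquad
\lambda=2c^2\ \text{ for some }c\in K.
\end{equation}

For the first relation, let $(X_i)$ be an orthonormal basis of $\fsl(V)$ adapted
to the two summands. The operator $\sum X_i\otimes X_i$ acts by a scalar on the
kernel of $\bw2(\bw3V)\to\bw6V$, which is an irreducible $\SL(V)$-module.
Evaluating on $(v_1\wedge v_2\wedge v_3)\wedge(v_1\wedge v_2\wedge v_4)$ shows
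that this scalar is $-\frac12$. The kernel contains the $45$-dimensional space
$\bw2\bA$. Taking the trace there gives $-\frac12\sum\tr T_{X_i}^2=-\frac{45}2$,
as required.

For the second, let $\mathcal S_5\subset\cA_7$ be the stabilizer of a pair of
letters. Let $X$ act by $5$ and $-1$ on the summands of
$V=\mathbf1\oplus\mathbf5$ defined by $\cA_5\subset\mathcal S_5$. Then $X$ is
fixed by $\mathcal S_5$. It lies in $W_{14}$, because $W_{21}$ does not occur in
the permutation representation on pairs. The group $\mathcal S_5$ exchanges
$\mathbf3$ and $\mathbf3'$, so the traceless operator $T_X$ acts by a scalar $3c$
on $\mathbf4$ and by $-2c$ on $\mathbf3\oplus\mathbf3'$. Both $T_X$ and
$\mathbf4$ are defined over $K$, so $c\in K$. Now $\tr T_X^2=60c^2$ and
$\tr X^2=30$, which proves \eqref{const}.

It follows that $\lambda$, $\lambda'$ and $3$ are pairwise distinct. Otherwise
$\lambda$ would be $3$ or $\pm\frac97$, and $6$ or $\pm14$ would be a square
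in $K$.

If $Q_X|_\bA=0$, then $X$ preserves $\bA$ and acts on $\bw3V/\bA\cong\bA^\vee$ by
$-T_X^\vee$. Hence $2\tr T_X^2=\tr\big((X|_{\bw3V})^2\big)=6\tr X^2$. Since
$\lambda,\lambda'\ne3$, the kernel of our map contains neither $W_{14}$ nor
$W_{21}$, and so it is zero.

This kernel is the Lie algebra of $\Gamma$, which is therefore finite. So
$\Gamma$ preserves a complement of $\bA$ in $\bw3V$, necessarily the other $A_i$.
It then preserves both quadratic forms. Since $\lambda\ne\lambda'$, it preserves
$W_{14}$ and $W_{21}$.
\end{proof}

\begin{prop}\label{sigma}
We have $\bA\notin\Sigma$.
\end{prop}

\begin{proof}
Let $u_1=a_{234}$, $u_2=-a_{134}$, $u_3=a_{124}$, $u_4=-a_{123}$ be the terms on
the left of \eqref{star}. The subgroup $\cA_4\times\cA_3\subset\cA_7$ permutes
these linear forms through the natural action of $\cA_4$. Consider the quadrics
\begin{equation}\label{quadrics}
(u_1-u_2)(u_3-u_4),\quad(u_1-u_3)(u_4-u_2),\quad(u_1-u_4)(u_2-u_3).
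\end{equation}
They are permuted cyclically and their sum is zero. Their span therefore involves
only the two characters of order $3$ of $\cA_4$, extended trivially to $\cA_3$.
In an $\cA_7$-module with character $\chi$, each of these has multiplicity
\[
\tfrac1{36}\big(\chi(1)+3\chi(2^2)-2\chi(3)-8\chi(3^2)+6\chi(3\,2^2)\big).
\]
This is zero for $W_6$ and for $W_{14}'$. By \eqref{dec} and Lemma~\ref{key}, the
quadrics \eqref{quadrics} and their $\cA_7$-translates are restrictions of
Pl\"ucker quadrics of $\bw3V$. It suffices to show that they have no common zero
$a\ne0$ in $\bA$.

If there is such a zero, there is one with coordinates in a number field
containing $\sqrt{-7}$. Fix a prime above $7$, and scale $a$ so that its
coordinates are integral at this prime and one of them is a unit. The vanishing
of \eqref{quadrics} says that three of the $u_i$ have a common value $u$. Modulo
the prime, \eqref{star} says that the fourth is $-3u\equiv4u$. Since
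$4^3\equiv1$, all four have the same cube, and so $a_{123}^3\equiv-a_{124}^3$.
The same holds for every translate of $a$, and $\cA_7$ is $4$-transitive. Hence,
for distinct $i,j,k,l,m$,
\[
a_{ijk}^3\equiv-a_{ijl}^3\equiv a_{ijm}^3\equiv-a_{ijk}^3 .
\]
So every coordinate vanishes modulo the prime, a contradiction.
\end{proof}

\begin{prop}\label{delta}
We have $\bA\notin\Delta$.
\end{prop}

\begin{proof}
Suppose that $[v]\in Y_\bA[3]$, and let $B\subset\cA_7$ be its stabilizer. By
Propositions~\ref{sigma} and~\ref{bound}, $|B|\ge2520/96>26$. By
Lemma~\ref{basic}(1), $9$ does not divide $|B|$. The lists of maximal subgroups
then show that $B$ is $\mathrm{PSL}_2(\mathbb F_7)$ or contains a subgroup
$\cA_5$.

The group $\mathrm{PSL}_2(\mathbb F_7)$ fixes no point of $\PP(V)$, because on
its preimage the character of $V$ has norm $(36+21\cdot4+48)/168=1$.

By Lemma~\ref{basic}, a subgroup $\cA_5$ fixes exactly one point, and this point
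is defined over $K$. Thus $\bA\cap F_v$ is an $\cA_5$-submodule of $\bA$ defined
over $K$. It has dimension $3$ by (E1), so it is $\mathbf3$ or $\mathbf3'$. The
characters of both take the value $\frac12(1+\sqrt5)\notin K$, a contradiction.
\end{proof}

\section{Automorphisms and comparison of the two examples}\label{autos}

We recover the seven letters from the $\Gamma$-invariant space of quadrics
$W_{14}\subset\Sym^2\bA^\vee$. To describe these quadrics, we apply
Section~\ref{triv} to $E=W_6$.

For $x\in\C^7$, let $D_x\colon W_6\to W_6$ be the diagonal matrix with entries
$x_i$, followed by orthogonal projection to $W_6$. The equation $D_xw=tw$ says
that $(x_i-t)w_i$ is independent of $i$. If no $x_i$ equals $t$, its solutions
form at most a line. This gives the following property.
\begin{itemize}
\item[$(*)$] If $\ker(D_x-t)$ has dimension $d\ge2$, then it consists of the
vectors of $W_6$ supported on $\{i\mid x_i=t\}$, and this set has $d+1$ elements.
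\end{itemize}
In particular $x\mapsto D_x$ is injective. Its image $\mathcal D$ is the summand
$\C\oplus W_6$ of the space $\Sym^2W_6$ of symmetric endomorphisms. The
orthogonal complement $\mathcal D^\perp$ in this space, for the trace form, is
$W_{14}$.

For skew-symmetric $X$ the quadric $Q_X$ vanishes on $\bA\subset\bw3W_6$, so
$\mu(a)$ is symmetric for every $a\in\bA$. The traceless symmetric endomorphisms
form an irreducible $\SO(W_6)$-module, and they do not all preserve $\bA$. Hence
$X\mapsto Q_X|_\bA$ is injective on them, and it maps $\mathcal D^\perp$ onto
$W_{14}\subset\Sym^2\bA^\vee$.

\begin{lem}\label{veronese}
Every projective transformation of $\PP(\bA)$ that preserves the space of
quadrics $W_{14}$ is induced by an element of $\SO(W_6)$.
\end{lem}

\begin{proof}
The base locus of these quadrics is $Z=\{[a]\mid\mu(a)\in\mathcal D\}$. Suppose
that $\mu(a)=D_x$. Then $D_x$ is traceless and $D_x^2=t^2$ is a scalar. If
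$t\neq0$, both eigenspaces have dimension $3$, and $(*)$ requires eight distinct
indices. So $D_x^2=0$. The kernel then has dimension at least $3$, so $x_k=0$ for
some $k$. For every $j$, the vector $D_x(e_j-e_k)=x_j(e_j-s/7)$ lies in the
kernel, and by $(*)$ this forces $x_j=0$. Thus $\mu(a)=0$.

So $Z$ consists of the points of $\PP(\bA)$ that are decomposable in $\bw3W_6$.
The Hodge star sends a $3$-plane to its orthogonal, so $Z$ is one of the two
families of isotropic $3$-planes in $W_6$. Under
$\mathrm{Spin}(W_6)\cong\SL_4$ we have $\bA\cong\Sym^2\C^4$, and $Z$ is the
Veronese image of $\PP^3$. Its group of projective automorphisms is
$\PGL_4=\SO(W_6)/\{\pm1\}$.
\end{proof}

\begin{prop}\label{gamma}
We have $\Gamma=\cA_7$.
\end{prop}

\begin{proof}
An element of $\Gamma$ that acts trivially on $\PP(\bA)$ acts by a scalar on
$\fsl(V)\subset\Sym^2\bA^\vee$, and so is trivial. Hence $\Gamma$ acts faithfully
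on $\PP(\bA)$.

By Lemmas~\ref{key} and~\ref{veronese}, each element of $\Gamma$ acts on
$\PP(\bA)$ as some $h\in\SO(W_6)$. Conjugation by $h$ preserves
$\mathcal D^\perp$, hence also $\mathcal D$. By $(*)$, the elements of rank one
in $\mathcal D$ are the nonzero multiples of the $D_{e_i}$. So $h$ permutes their
images, which are the lines spanned by the vectors $e_i-s/7$. Up to a scalar, the
only relation among these seven vectors is that their sum is zero. Therefore $h$
is a scalar multiple of a permutation $\sigma\in\mathcal S_7$. Orthogonality
gives $h=\pm\sigma$, and $\det h=1$ gives $\sigma\in\cA_7$.
\end{proof}

\begin{prop}\label{distinct}
No element $g\in\GL(V)$ maps $A_1$ to $A_2$.
\end{prop}

\begin{proof}
By Proposition~\ref{gamma}, such a $g$ normalizes $\cA_7\subset\PGL(V)$. Recall
that $\Aut(\cA_7)=\mathcal S_7$. After multiplying $g$ by an element of
$3.\cA_7$, we may assume that it acts on $\cA_7$ either trivially or as
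conjugation by $(12)$.

In the first case $g$ commutes with $3.\cA_7$, because this group is perfect. So
$g$ is a scalar and $gA_1=A_1$, a contradiction.

In the second case, let $x,y\in3.\cA_7$ be lifts of $(123)$ and $(456)$. Their
commutator is a cube root of unity. It is not $1$, since a common eigenvector of
$x$ and $y$ would contradict Lemma~\ref{basic}(1). Conjugation by $g$ sends $x$
and $y$ to scalar multiples of $x^{-1}$ and $y$, so it inverts this commutator.
This is impossible, since conjugation fixes scalars.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{sigma} and~\ref{delta} and (E4) show that $\widetilde Y_\bA$ is
a smooth hyper-K\"ahler fourfold.

By (E3), (E4) and Proposition~\ref{gamma},
$\Aut_H(\widetilde Y_\bA)/\langle\iota\rangle\cong\cA_7$. Let $\varepsilon$ be
the character by which $\Aut_H(\widetilde Y_\bA)$ acts on the symplectic form.
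Since $\varepsilon(\iota)=-1$, the character $\varepsilon^2$ factors through
$\cA_7$, and so is trivial. Hence
$\Aut_H(\widetilde Y_\bA)=\langle\iota\rangle\times\ker\varepsilon$, and the
symplectic subgroup $\ker\varepsilon$ is isomorphic to $\cA_7$.

Finally, a polarized isomorphism $\widetilde Y_{A_1}\cong\widetilde Y_{A_2}$
would induce an isomorphism $Y_{A_1}\cong Y_{A_2}$. This is excluded by (E3) and
Proposition~\ref{distinct}.
\end{proof}

\begin{thebibliography}{DKPW}

\bibitem[Atlas]{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker,
R.~A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem[BMW]{BMW} S.~Billi, S.~Muller, T.~Wawak, \emph{On birational
automorphisms of double EPW-cubes}, arXiv:2405.15510.

\bibitem[BW]{BW} S.~Billi, T.~Wawak, \emph{Double EPW-sextics with actions of
$\mathcal A_7$ and irrational GM threefolds}, arXiv:2207.00833.

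\bibitem[DK1]{DK1} O.~Debarre, A.~Kuznetsov, \emph{Gushel--Mukai varieties:
classification and birationalities}, Algebr. Geom. \textbf{5} (2018), 15--76.

\bibitem[DK2]{DK2} O.~Debarre, A.~Kuznetsov, \emph{Gushel--Mukai varieties:
linear spaces and periods}, Kyoto J. Math. \textbf{59} (2019), 897--953.

\bibitem[DK3]{DK3} O.~Debarre, A.~Kuznetsov, \emph{Double covers of quadratic
degeneracy and Lagrangian intersection loci}, Math. Ann. \textbf{378} (2020),
1435--1469.

\bibitem[DKPW]{DKPW} M.~Donten-Bury, G.~Kapustka, B.~Piroddi, T.~Wawak,
\emph{A symplectic fourfold}, arXiv:2604.06851.

\bibitem[DM]{DM} O.~Debarre, G.~Mongardi, \emph{Gushel--Mukai varieties with many
symmetries and an explicit irrational Gushel--Mukai threefold}, arXiv:2101.01959.

\bibitem[Hi]{Hi} N.~Hitchin, \emph{The geometry of three-forms in six
dimensions}, J. Differential Geom. \textbf{55} (2000), 547--576.

\bibitem[HM]{HM} G.~H\"ohn, G.~Mason, \emph{Finite groups of symplectic
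automorphisms of hyperk\"ahler manifolds of type $K3^{[2]}$}, Bull. Inst. Math.
Acad. Sin. (N.S.) \textbf{14} (2019), 189--264.

\bibitem[Mi]{Mi} Y.~Miyaoka, \emph{The maximal number of quotient singularities
on surfaces with given numerical invariants}, Math. Ann. \textbf{268} (1984),
159--171.

\bibitem[OG1]{OG1} K.~G. O'Grady, \emph{Irreducible symplectic 4-folds and
Eisenbud--Popescu--Walter sextics}, Duke Math. J. \textbf{134} (2006), 99--137.

\bibitem[OG2]{OG2} K.~G. O'Grady, \emph{Double covers of EPW-sextics}, Michigan
Math. J. \textbf{62} (2013), 143--184.

\end{thebibliography}
\end{document}
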